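\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{Cor}{Corollary}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{q}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{uremark}{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}
\newcommand\s{\subseteq}
\newcommand\op{\mathcal O}
\newcommand\cont{\mathfrak c}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\gch{\textsf{\textup{GCH}}}

\title{Resolving a countably compact space}
\author{Claude}
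\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove in \zfc\ that every regular countably compact space without isolated points may be partitioned into continuum many dense sets.
The proof uses \textit{pcf} scales where earlier arguments used square principles and cardinal arithmetic.
We also answer a question of Comfort and Garc\'ia-Ferreira by showing that every pseudocompact Tychonoff space without isolated points is resolvable.
\end{abstract}
\maketitle

\section{Introduction}
A classical theorem of topology asserts that a compact Hausdorff space $X$ which is \emph{crowded}, i.e., has no isolated points, is \emph{maximally resolvable} (see \cite{CG}).
Here, a space is \emph{$\kappa$-resolvable} iff it has $\kappa$ many pairwise disjoint dense subsets,
\emph{resolvable} iff it is $2$-resolvable,
and maximally resolvable iff it is $\Delta(X)$-resolvable, where $\Delta(X)$ is the least size of a nonempty open set.
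Some compactness is needed, since Hewitt \cite{Hewitt} constructed crowded Tychonoff spaces that are not resolvable.
For the usual weakenings of compactness, the following is known about crowded regular spaces:
\begin{itemize}
\item (Comfort and Garc\'ia-Ferreira \cite{CG}, Pytkeev \cite{Pytkeev}) Countably compact spaces are $\aleph_0$-resolvable, and in fact $\aleph_1$-resolvable.
\item (van Mill \cite{vM}, Ortiz-Castillo and Tomita \cite{OT}) A pseudocompact Tychonoff space is $\cont$-resolvable if it is \textit{ccc}, and it is resolvable if its cellularity is at most $\cont$.
\item (Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS18}) A feebly compact space is $\cont$-resolvable provided that, for the size $\lambda$ of any of its cellular families,
the metric space ${}^\omega\lambda$ admits a coloring under which each copy of the Cantor set takes $\cont$ colors, namely, all of them.
For large $\lambda$, the known constructions of such colorings assume instances of $\mu^{\aleph_0}=\mu^+$ and $\square_\mu$ at singular cardinals $\mu$.
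\item (Lipin \cite{Lipin1}) A countably compact space $X$ is maximally resolvable if $|X|=\Delta(X)$ and this cardinal has countable cofinality.
\end{itemize}
These results leave the following problems of Comfort and Garc\'ia-Ferreira and of Juh\'asz, Soukup and Szentmikl\'ossy (see \cite{CG,vM,JSS18}).
As far as we know, neither has been settled before.

\begin{q}\label{q1} Are the following provable in $\zfc$?
\begin{enumerate}
\item Every crowded regular countably compact space is $\cont$-resolvable.
\item Every crowded pseudocompact Tychonoff space is resolvable.
\end{enumerate}
\end{q}
\begin{uremark}
A crowded regular countably compact space satisfies $\Delta(X)\ge\cont$, and the Cantor set shows that $\cont$ is the largest cardinal one can ask for in Clause~(1).
\end{uremark}

Both answers are affirmative. Our main result reads as follows.

\begin{thma} Suppose that $X$ is a crowded regular countably compact space.
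\begin{enumerate}
\item $X$ is $\cont$-resolvable;
\item $X$ is $\sigma$-resolvable for every regular $\sigma\le\Delta(X)$ such that $\sigma^{\aleph_0}=\sigma$;
\item If $|X|=\Delta(X)$ is a regular cardinal, then $X$ is maximally resolvable.
\end{enumerate}
\end{thma}

The strategy is taken from Levine and Rinot \cite{LR}, who partitioned stationary sets into simultaneously reflecting pieces without assuming square.
They use a scale to get a small family of maps into regular cardinals, show that each local test is passed by some map of the family,
stabilize the map by the pigeonhole principle, and pull back a partition.
Here, the local tests are the open sets.
The scale is read in the opposite direction, from a product of regular cardinals to its index set.
As all open sets must be handled, the maps are not only stabilized along a game, but are then merged by taking their supremum.
This supremum is merely unbounded on each open set, and we prove separately that unboundedness suffices.

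Clause~(2) has an immediate consequence:
\begin{Cor} Assuming $\gch$, every crowded regular countably compact space $X$ for which $\Delta(X)$ is a regular cardinal is maximally resolvable.
\end{Cor}

By an example of Lipin \cite{Lipin2}, Clauses (2) and (3) may consistently fail for pseudocompact spaces.
Nevertheless, a variation of the first step of our proof, which needs no scales, answers the second part of Question~\ref{q1}.

\begin{thmb} Every crowded regular feebly compact space is $\aleph_1$-resolvable.
In particular, so is every crowded pseudocompact Tychonoff space.
\end{thmb}

We do not determine whether all crowded regular countably compact spaces are maximally resolvable, nor whether $\aleph_1$ may be replaced by $\cont$ in Theorem~B.

\subsection*{Notation and conventions}
All spaces are nonempty, regular and $T_1$, and $\cont:=2^{\aleph_0}$.
We write $\op(X)$ for the collection of nonempty open subsets of $X$.
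A \emph{cellular family} is a pairwise disjoint subfamily of $\op(X)$.
A space is \emph{feebly compact} iff each locally finite subfamily of $\op(X)$ is finite; for Tychonoff spaces this is equivalent to pseudocompactness.
An \emph{lcc space} is a space in which every point has a countably compact neighborhood. This class is closed under nonempty open subspaces.
For a regular uncountable $\sigma$, we let $E^\sigma_\omega:=\{\gamma<\sigma\mid\cf(\gamma)=\omega\}$.
Products of cardinals are ordered pointwise by $\le$, and $<^*$ stands for strict domination at all but finitely many coordinates.

\section{Unbounded functions}
The goal of this section is to show that an lcc space is $\sigma$-resolvable as soon as it carries a map into $\sigma$ which is unbounded on every nonempty open set.
We start with three standard observations.

First, say that $X$ is \emph{nowhere $\kappa$-resolvable} iff no element of $\op(X)$ is $\kappa$-resolvable.
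By considering a maximal cellular family of $\kappa$-resolvable sets,
we see that a space which is not $\kappa$-resolvable has a nonempty open subspace which is nowhere $\kappa$-resolvable.

Second, write $U\Subset V$ iff $U\in\op(X)$ and $\cl(U)$ is a countably compact subset of $V$.
In an lcc space, each point of an open set $V$ belongs to some $U\Subset V$.
If $V_{n+1}\Subset V_n$ and $q_n\in V_n$ for all $n<\omega$, then $\langle q_n\mid n<\omega\rangle$ has a cluster point, and any such point lies in $\bigcap_{n<\omega}V_n$.

Third, let $\sigma$ be regular and uncountable.
A partial map $r$ from $X$ to $\sigma$ is said to be \emph{full on $V$} iff $r[V]$ meets every stationary subset of $E^\sigma_\omega$.
By Solovay's theorem \cite{Solovay}, $E^\sigma_\omega$ splits into $\sigma$ many stationary sets.
Thus, if $r$ is full on every $V\in\op(X)$, then $X$ is $\sigma$-resolvable.\footnote{Stationary sets are used in a similar way in \cite{JSS07}.}
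To verify fullness, we fix a stationary $S\s E^\sigma_\omega$ and take a \emph{model for $S$}.
By this we mean a countable $N\prec H(\chi)$, for a large regular $\chi$, that contains the objects under discussion and satisfies $\sup(N\cap\sigma)\in S$.

\begin{lemma}\label{chain} Suppose that $X$ is an lcc space, $\sigma$ is regular and uncountable,
and $\langle F_\beta\mid\beta<\sigma\rangle$ is a $\s$-increasing sequence of closed nowhere dense sets whose union is dense.
Then $X$ is $\sigma$-resolvable.
\end{lemma}
\begin{proof} For $p\in\bigcup_{\beta<\sigma}F_\beta$, let $r(p):=\min\{\beta\mid p\in F_\beta\}$.
Given $V_0\in\op(X)$ and a stationary $S\s E^\sigma_\omega$, fix a model $N$ for $S$,
and a sequence $\langle\beta_n\mid n<\omega\rangle$ of elements of $N\cap\sigma$ converging to $\gamma:=\sup(N\cap\sigma)$.
Recursively pick $V_{n+1}\in N$ with $V_{n+1}\Subset V_n\setminus F_{\beta_n}$.
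By elementarity, each $V_n$ contains a point $q_n$ of $F_\gamma$.
A cluster point $p$ of these points lies in $V_0\cap F_\gamma$ and in no $F_{\beta_n}$, so that $r(p)=\gamma\in S$.
\end{proof}

\begin{definition} Suppose that $\langle\sigma_z\mid z\in Z\rangle$ is a sequence of regular cardinals.
A \emph{matrix} on $X$ is an array $\langle U_{z,\xi}\mid z\in Z,\ \xi<\sigma_z\rangle$ of regular open sets such that, for each $z\in Z$,
the sequence $\langle U_{z,\xi}\mid\xi<\sigma_z\rangle$ is $\s$-increasing and has a dense union.
The matrix is \emph{bounded} iff for every $V\in\op(X)$, there are $U\in\op(V)$ and $f\in\prod_{z\in Z}\sigma_z$ with $U\s\bigcap_{z\in Z}U_{z,f(z)}$.
\end{definition}

\begin{lemma}\label{short} Suppose that $\sigma$ is regular and uncountable, and $X$ is a nowhere $\sigma$-resolvable lcc space.
Then every matrix $\langle U_{j,\beta}\mid j<\theta,\ \beta<\sigma\rangle$ with $\theta<\sigma$ is bounded.
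\end{lemma}
\begin{proof} For $\xi\le\theta$ and $\beta<\sigma$, let $W_{\xi,\beta}:=\Int(\bigcap_{j<\xi}U_{j,\beta})$ and $O_\xi:=\bigcup_{\beta<\sigma}W_{\xi,\beta}$, with $W_{0,\beta}:=X$.
The sets $W_{\xi,\beta}$ are regular open, increase with $\beta$ and decrease with $\xi$.
We need to show that $O_\theta$ is dense. Suppose not. We may assume that $O_\xi$ is dense for all $\xi<\theta$.
As $O_{\xi+1}=O_\xi\cap\bigcup_{\beta<\sigma}U_{\xi,\beta}$, it follows that $\theta$ is a nonzero limit ordinal.
Fix $V\in\op(X)$ disjoint from $O_\theta$.

Let $F_\beta:=\bigcap_{\xi<\theta}\cl(W_{\xi,\beta})$. Then $\Int(F_\beta)\s W_{\theta,\beta}$, so that $F_\beta\cap V$ is nowhere dense.
By Lemma~\ref{chain}, $\bigcup_{\beta<\sigma}F_\beta$ is not dense in $V$. By shrinking $V$, we may assume that it misses every $F_\beta$.

For $p\in O_\xi$, let $b_\xi(p):=\min\{\beta\mid p\in W_{\xi,\beta}\}$. This value is nondecreasing in $\xi$. For $p\in V$, let
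$$r(p):=\sup\{b_\xi(p)\mid \xi<\theta\ \&\ p\in O_\xi\},$$
so that $r(p)<\sigma$. As $p\notin F_{r(p)}$, there must be some $\xi<\theta$ with $p\notin O_\xi$.
We shall reach a contradiction by showing that $r$ is full on every $V_0\in\op(V)$.

Fix a stationary $S\s E^\sigma_\omega$ and a model $N$ for $S$. Put $\gamma:=\sup(N\cap\sigma)$ and $\delta:=\sup(N\cap\theta)$.
Fix sequences $\langle\beta_n\mid n<\omega\rangle$ and $\langle\eta_n\mid n<\omega\rangle$ of elements of $N$ that increase to $\gamma$ and $\delta$, respectively.
Suppose that $V_n\in N\cap\op(V)$ has been chosen. As $V_n$ misses $F_{\beta_n}$,
there is $\xi_n\in N\cap[\eta_n,\theta)$ with $V_n\not\s\cl(W_{\xi_n,\beta_n})$.
As $O_{\xi_n}$ is dense, we may then find $\beta_n'<\sigma$ and $V_{n+1}$, both in $N$, such that
$$V_{n+1}\Subset (V_n\cap W_{\xi_n,\beta'_n})\setminus\cl(W_{\xi_n,\beta_n}).$$
Pick $q_n\in V_n\cap N$ for each $n$, and let $p$ be a cluster point of these points.
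If $\delta\le\xi<\theta$, then, by elementarity, no $q_n$ lies in the open set $O_\xi$, and hence neither does $p$.
On the other hand, $\beta_n<b_{\xi_n}(p)\le\beta'_n<\gamma$ for all $n$, and the ordinals $\xi_n$ are cofinal in $\delta$.
So $p\in V_0$ and $r(p)=\gamma\in S$.
\end{proof}

Boundedness of matrices is what allows us to remove dense sets one at a time.

\begin{lemma}\label{peel} Suppose:
\begin{itemize}
\item $\tau$ is an infinite cardinal, and $P=\prod_{z\in Z}\sigma_z$ is a product of regular cardinals $\ge\tau$;
\item $\langle K_f\mid f\in P\rangle$ is a system of subsets of a space $X$, with $K_f\s K_{f'}$ whenever $f\le f'$.
\end{itemize}
If the following two conditions hold, then $X$ is $\tau$-resolvable:
\begin{enumerate}
\item[(a)] for all $V\in\op(X)$ and $f\in P$, there is $f'\in P$ such that $V\cap(K_{f'}\setminus K_f)$ is somewhere dense;
\item[(b)] for all $i<\tau$, every matrix $\langle U_{(j,z),\xi}\mid (j,z)\in i\times Z,\ \xi<\sigma_z\rangle$ on $X$ is bounded.
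\end{enumerate}
\end{lemma}
\begin{proof} By recursion on $i<\tau$, we construct pairwise disjoint dense sets $D_i$, cellular families $\mathcal A_i$,
and functions $\langle f_{i,A}\mid A\in\mathcal A_i\rangle$ in $P$, such that
$$D_i\s\bigcup\{A\cap K_{f_{i,A}}\mid A\in\mathcal A_i\}.$$
At stage $i$, consider the matrix defined, for $j<i$, by
$$U_{(j,z),\xi}:=\Int\cl\bigcup\{A\in\mathcal A_j\mid f_{j,A}(z)\le\xi\}.$$
Let $V\in\op(X)$. By (b), there are $U\in\op(V)$ and $g$ such that $U\s U_{(j,z),g(j,z)}$ for all $(j,z)\in i\times Z$.
Define $f\in P$ via $f(z):=\sup_{j<i}g(j,z)$.
For each $j<i$, as $\mathcal A_j$ is cellular, any $A\in\mathcal A_j$ that meets $U$ satisfies $f_{j,A}\le f$. Consequently, $U\cap\bigcup_{j<i}D_j\s K_f$.
By (a), there are $A\in\op(U)$ and $f'\in P$ such that $(A\cap K_{f'})\setminus\bigcup_{j<i}D_j$ is dense in $A$.

Now, let $\mathcal A_i$ be a maximal cellular family of sets $A$ that admit such an $f'$, and let $f_{i,A}$ be a corresponding function.
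As $V$ was arbitrary, $\bigcup\mathcal A_i$ is dense, and hence so is
$D_i:=\bigcup\{A\cap K_{f_{i,A}}\mid A\in\mathcal A_i\}\setminus\bigcup_{j<i}D_j$.
\end{proof}

\begin{theorem}\label{unbounded} Suppose that $X$ is an lcc space, $\sigma$ is regular and uncountable,
and $R:X\rightarrow\sigma$ is unbounded on every $V\in\op(X)$. Then $X$ is $\sigma$-resolvable.
\end{theorem}
\begin{proof} Suppose not. By passing to an open subspace, we may assume that $X$ is nowhere $\sigma$-resolvable.
We apply Lemma~\ref{peel} with $\tau:=\sigma$, with $P$ the product having the single factor $\sigma$, and with $K_\beta:=\{p\in X\mid R(p)<\beta\}$.
Condition~(b) holds by Lemma~\ref{short}.
If Condition~(a) were to fail for $V$ and $\beta$, then $\langle V\cap\cl(K_{\beta'}\setminus K_\beta)\mid\beta'<\sigma\rangle$
would satisfy the hypothesis of Lemma~\ref{chain} in the space $V$, making $V$ $\sigma$-resolvable.
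So both conditions hold, and $X$ is $\sigma$-resolvable after all.
\end{proof}

\section{Theorem~A}
If $|X|=\Delta(X)$ is a singular cardinal, then counting provides an unbounded map only into $\cf(|X|)$, which may be smaller than $\cont$.
To obtain maps into larger cardinals, we turn to scales.

\begin{fact}[Shelah, \cite{Shelah}; see also {\cite[\S4]{AM}}]\label{scale}
For every sequence $\langle\sigma_n\mid n<\omega\rangle$ of regular uncountable cardinals, there are an infinite $a\s\omega$, a regular $\nu\ge\min_{n<\omega}\sigma_n$,
and a sequence $\langle g_\alpha\mid\alpha<\nu\rangle$ which is increasing and cofinal in $(\prod_{n\in a}\sigma_n,<^*)$.\footnote{If some cardinal occurs infinitely often, use constant functions.
Otherwise, pass to a strictly increasing subsequence, and use the generator of the least element of its \textit{pcf} above its supremum.}
\end{fact}

The next lemma is the heart of the paper. Its two alternatives correspond to the two conditions of Lemma~\ref{peel}.

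\begin{lemma}\label{main} Suppose:
\begin{itemize}
\item $X$ is an lcc space, and $\kappa=\kappa^{\aleph_0}$ is an infinite cardinal;
\item $P=\prod_{z\in Z}\sigma_z$ is a product of regular cardinals $>\kappa$, with $|Z|\le\kappa$;
\item for each $z\in Z$, $\langle A_{z,\xi}\mid\xi<\sigma_z\rangle$ is a $\s$-increasing sequence of subsets of $X$.
\end{itemize}
Either of the following implies that $X$ is $\kappa^+$-resolvable:
\begin{enumerate}
\item[(i)] the sets $A_{z,\xi}$ form a matrix, and $\bigcap_{z\in Z}A_{z,f(z)}$ has empty interior for all $f\in P$;
\item[(ii)] the union of all the sets $A_{z,\xi}$ is dense, and $\bigcup_{z\in Z}A_{z,f(z)}$ is nowhere dense for all $f\in P$.
\end{enumerate}
\end{lemma}
\begin{proof} Fix an alternative that holds. For $V\in\op(X)$ and $f\in P$, an \emph{answer} to $(V,f)$ is a triple $(U,z,\xi)$ such that $U\Subset V$, $z\in Z$, $\xi<\sigma_z$, and:
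\begin{itemize}
\item in case (i), $U\s A_{z,\xi}\setminus A_{z,f(z)}$;
\item in case (ii), $U$ meets $A_{z,\xi}$ and is disjoint from $\bigcup_{y\in Z}A_{y,f(y)}$.
\end{itemize}
An answer always exists. This is immediate in case (ii).
In case (i), there is $z$ with $V\not\s A_{z,f(z)}$; as $A_{z,f(z)}$ is regular open, the open set $V\setminus\cl(A_{z,f(z)})$ is nonempty, and so it meets $A_{z,\xi}$ for some $\xi$.
Note also that if $f\le f'$, then an answer to $(V,f')$ is an answer to $(V,f)$.

For $V\in\op(X)$ and $\vec z=\langle z_n\mid n<\omega\rangle\in{}^\omega Z$, we define a game $G(V,\vec z)$ of length $\omega$.
Set $V_0:=V$. In round $n$, Player~I plays some $f_n\in P$, and Player~II plays a pair $(V_{n+1},\xi_n)$ such that $(V_{n+1},z_n,\xi_n)$ is an answer to $(V_n,f_n)$.
Player~II wins iff she is able to move in every round. The game is closed, and hence determined.\footnote{This way of stabilizing a sequence follows Rubin and Shelah \cite{RS} and Foreman and Magidor \cite{FM}.}

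\begin{claim}\label{stabilize} For every $V\in\op(X)$, there is $\vec z\in{}^\omega Z$ such that Player~II has a winning strategy in $G(V,\vec z)$.
\end{claim}
\begin{proof} Otherwise, fix for each $\vec z$ a winning strategy $\Sigma_{\vec z}$ for Player~I, viewed as a function of the previous moves of Player~II.
Put $V_0:=V$. We recursively define triples $(V_{n+1},z_n,\xi_n)$ in such a way that, for every $n$ and every $\vec z$ extending $\langle z_m\mid m<n\rangle$,
the sequence $t_n:=\langle (V_{m+1},\xi_m)\mid m<n\rangle$ consists of legal moves against $\Sigma_{\vec z}$.

At step $n$, there are at most $\kappa^{\aleph_0}=\kappa$ such extensions $\vec z$. So, there is a single $f\in P$ with $\Sigma_{\vec z}(t_n)\le f$ for all of them.
Any answer to $(V_n,f)$ may serve as $(V_{n+1},z_n,\xi_n)$.
In the end, we have defeated $\Sigma_{\vec z}$ for $\vec z:=\langle z_n\mid n<\omega\rangle$.
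\end{proof}

Next, we attach to each $\vec z\in{}^\omega Z$ a partial map $r_{\vec z}$ that does not depend on any open set.
By Fact~\ref{scale}, fix an infinite $a\s\omega$, a regular $\nu=\nu_{\vec z}>\kappa$,
and an increasing and cofinal sequence $\langle g_\alpha\mid\alpha<\nu\rangle$ in $(\prod_{n\in a}\sigma_{z_n},<^*)$.
For $\alpha<\nu$, let $F_\alpha$ be the set of all $p\in X$ such that:
\begin{itemize}
\item in case (i), $p\in A_{z_n,g_\alpha(n)}$ for infinitely many $n\in a$;
\item in case (ii), each neighborhood of $p$ meets $A_{z_n,g_\alpha(n)}$ for infinitely many $n\in a$.
\end{itemize}
The sets $F_\alpha$ increase with $\alpha$. For $p$ in their union, let $r_{\vec z}(p):=\min\{\alpha\mid p\in F_\alpha\}$.
The proof of the next claim is a diagonalization of the kind familiar from Namba forcing.

\begin{claim}\label{full} If Player~II has a winning strategy in $G(V,\vec z)$, then $r_{\vec z}$ is full on $V$.
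\end{claim}
\begin{proof} Fix a winning strategy $\Sigma$, a stationary $S\s E^\nu_\omega$, and a model $N$ for $S$.
Let $\langle\gamma_j\mid j<\omega\rangle$ be a sequence of elements of $N$ that increases to $\gamma:=\sup(N\cap\nu)$.
Note that every function in $N\cap\prod_{n\in a}\sigma_{z_n}$ is $<^*g_\gamma$.
For each $j<\omega$, define $h_j\in P\cap N$ via
$$h_j(z):=\sup\{g_{\gamma_i}(n)\mid i\le j,\ n\in a,\ z_n=z\}.$$

We construct a run of the game in which Player~II follows $\Sigma$. This is done in $\omega$ stages, each consisting of finitely many rounds.
At the beginning of stage $j$, we have a finite position that belongs to $N$.
Consider the infinite continuation of this position in which Player~I plays $h_j$ in all the remaining rounds.
It belongs to $N$, so the ordinals $\xi_n$ played in it satisfy $\xi_n<g_\gamma(n)$ for all but finitely many $n\in a$.
Pick such an $n_j\in a$ among the rounds not yet played, and let stage $j$ follow this continuation up to and including round $n_j$.

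Let $\langle (V_{n+1},\xi_n)\mid n<\omega\rangle$ list the moves of Player~II in the resulting run.
For each $j$, pick $q_j\in V_{n_j+1}\cap A_{z_{n_j},\xi_{n_j}}$, and let $p$ be a cluster point of $\langle q_j\mid j<\omega\rangle$.
Then $p\in\bigcap_{n<\omega}V_n\s V$. It suffices to verify that $p\in F_\gamma$, and that $p\notin F_{\gamma_j}$ for all $j$.

\medskip

\underline{Case (i).} For every $j$, $p\in V_{n_j+1}\s A_{z_{n_j},g_\gamma(n_j)}$. So $p\in F_\gamma$.
If $n\in a$ is a round of some stage $k\ge j$, then $p\notin A_{z_n,h_k(z_n)}$, and $h_k(z_n)\ge g_{\gamma_j}(n)$. So $p\notin F_{\gamma_j}$.

\medskip

\underline{Case (ii).} For every $j$, $q_j\in A_{z_{n_j},g_\gamma(n_j)}$. So $p\in F_\gamma$.
As Player~I played $h_j$ in round $n_j$, the set $V_{n_j+1}$ is a neighborhood of $p$ which is disjoint from $A_{z_n,g_{\gamma_j}(n)}$ for all $n\in a$. So $p\notin F_{\gamma_j}$.
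\end{proof}

For each $\vec z$, fix a map $e_{\vec z}:\nu_{\vec z}\rightarrow\kappa^+$ that takes every value on a stationary subset of $E^{\nu_{\vec z}}_\omega$.
As $|{}^\omega Z|\le\kappa$, we may define $R:X\rightarrow\kappa^+$ by letting
$$R(p):=\sup\{e_{\vec z}(r_{\vec z}(p))\mid \vec z\in{}^\omega Z\ \&\ r_{\vec z}(p)\text{ is defined}\}.$$
By Claims \ref{stabilize} and \ref{full}, for every $V\in\op(X)$, there is $\vec z$ such that $e_{\vec z}\circ r_{\vec z}$ takes all values in $\kappa^+$ on $V$.
Thus $R$ is unbounded on every $V\in\op(X)$, and Theorem~\ref{unbounded} applies.
\end{proof}

\begin{theorem}\label{nwd} Suppose that $\kappa=\kappa^{\aleph_0}$ is an infinite cardinal, and $X$ is an lcc space in which every set of size $\le\kappa$ is nowhere dense.
Then $X$ is $\kappa^+$-resolvable.
\end{theorem}
\begin{proof} Suppose not. We may assume that $X$ is nowhere $\kappa^+$-resolvable, and that its underlying set is an ordinal $\mu$.

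\begin{claim} There are $O\in\op(X)$ and a set $Z$ of at most $\kappa$ many ordinals, each of cofinality $>\kappa$,
such that, for every $V\in\op(O)$, there is $z\in Z$ with $\sup(V\cap z)=z$.
\end{claim}
\begin{proof} Suppose not. We define $V_n\in\op(X)$ and $Y_n\in[\mu+1]^{\le\kappa}$ by recursion, starting with $V_0:=X$ and $Y_0:=\{\mu\}$.
Given $V_n$ and $Y_n$, let $Z_n:=\{z\in Y_n\mid\cf(z)>\kappa\}$.
Since the pair $(V_n,Z_n)$ does not witness the claim and $Y_n\cap X$ is nowhere dense,
there is $V_{n+1}\Subset V_n$, disjoint from $Y_n$, such that $\sup(V_{n+1}\cap z)<z$ for all $z\in Z_n$.
Obtain $Y_{n+1}$ from $Y_n$ by adding $\sup(V_{n+1}\cap z)$ for each $z\in Z_n$, as well as a cofinal subset of $z$ of size $\le\kappa$ for each $z\in Y_n\setminus Z_n$.

Pick $p\in\bigcap_{n<\omega}V_n$. For each $n$, the ordinal $z:=\min(Y_n\setminus p)$ is greater than $p$, and $Y_{n+1}$ meets the interval $[p,z)$.
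So $\langle\min(Y_n\setminus p)\mid n<\omega\rangle$ is a strictly decreasing sequence of ordinals, which is absurd.
\end{proof}

Fix such $O$ and $Z$. For $z\in Z$, put $\sigma_z:=\cf(z)$, and fix an increasing sequence $\langle z(\xi)\mid\xi<\sigma_z\rangle$ converging to $z$, with $z(0)>\sup(Z\cap z)$.
The intervals $[z(0),z)$ are then pairwise disjoint.
Let $A_{z,\xi}:=O\cap[z(0),z(\xi))$, and, for $f\in P:=\prod_{z\in Z}\sigma_z$, let $K_f:=\bigcup_{z\in Z}A_{z,f(z)}$.
We obtain a contradiction by verifying the two conditions of Lemma~\ref{peel} for the space $O$ and $\tau:=\kappa^+$.

Suppose that Condition~(a) fails for $V\in\op(O)$ and $f\in P$.
By the claim, every $U\in\op(V)$ has a point in $[z(f(z)),z)$ for some $z\in Z$. Such a point belongs to $A_{z,\xi}\setminus K_f$ for some $\xi$.
So the sets $(V\cap A_{z,\xi})\setminus K_f$ satisfy alternative~(ii) of Lemma~\ref{main} in the space $V$, and $V$ is $\kappa^+$-resolvable.

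Suppose that Condition~(b) fails. Then there is a matrix on $O$, with at most $\kappa$ rows, along with some $V\in\op(O)$ witnessing that it is not bounded.
The trace of this matrix on $V$ satisfies alternative~(i) of Lemma~\ref{main}, and again $V$ is $\kappa^+$-resolvable.
\end{proof}

Next, we allow small sets to be dense.

\begin{theorem}\label{large} Suppose that $\kappa=\kappa^{\aleph_0}$ is an infinite cardinal, and $X$ is an lcc space with $\Delta(X)>\kappa$.
Then $X$ is $\kappa^+$-resolvable.
\end{theorem}
\begin{proof} As before, we assume that $X$ is nowhere $\kappa^+$-resolvable, and derive a contradiction. Call a set \emph{small} iff it has size $\le\kappa$.

\begin{claim} There are $O\in\op(X)$ and a small $S\s X$ such that every small subset of $O\setminus S$ is nowhere dense.
\end{claim}
\begin{proof} Suppose not. Then some $V\in\op(X)$ has a small dense subset, so that all cellular families in $V$ are small.
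Given a small $S$, take a maximal cellular family of sets $U\in\op(V)$ that have a small dense subset disjoint from $S$.
By our assumption, its union is dense in $V$. Hence $V$ has a small dense subset disjoint from $S$.
Repeating this $\kappa^+$ many times shows that $V$ is $\kappa^+$-resolvable.
\end{proof}

For each $s\in S$ that lies in the closure of a countable subset of $O\setminus S$, choose one such subset, and let $B$ be the union of the chosen sets.
Then $B$ is nowhere dense, so that $V:=O\setminus\cl(B)$ is nonempty.
As $\Delta(X)>\kappa$, the set $Y:=V\setminus S$ is dense in $V$.
By the choice of $B$, any point of $V$ which is a cluster point of a sequence from $Y$ belongs to $Y$.
It follows that $Y\cap\cl(U)$ is countably compact for every $U\Subset V$, so that $Y$ is an lcc space.
Its small subsets are nowhere dense. By Theorem~\ref{nwd}, $Y$ is $\kappa^+$-resolvable, and hence so is $V$.
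\end{proof}

For open sets of size at most $\cont$, we quote a known result.
It is the special case of the main theorem of \cite{JSS18} in which the colorings mentioned in the introduction are needed only for $\lambda\le\cont$,
where they exist by Bernstein's diagonalization.

\begin{fact}[Juh\'asz, Soukup and Szentmikl\'ossy, \cite{JSS18}]\label{narrow}
A crowded regular feebly compact space all of whose cellular families have size $\le\cont$ is $\cont$-resolvable.
\end{fact}

\begin{proof}[Proof of Theorem~A]
Every nonempty open set contains some $V\in\op(X)$ with $|V|=\Delta(V)$. So, for the first two clauses, it suffices to resolve each such $V$.
\begin{enumerate}
\item If $|V|>\cont$, apply Theorem~\ref{large} to $V$ with $\kappa:=\cont$.
Otherwise, Fact~\ref{narrow} applies to $\cl(V)$, and hence its open subset $V$ is $\cont$-resolvable.
\item If $|V|>\sigma$, apply Theorem~\ref{large} to $V$ with $\kappa:=\sigma$.
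Otherwise, $|V|=\sigma$, and Theorem~\ref{unbounded} applies to any bijection $R:V\rightarrow\sigma$.
\item By Clause~(1), $|X|$ is uncountable. Apply Theorem~\ref{unbounded} to a bijection $R:X\rightarrow|X|$.\qedhere
\end{enumerate}
\end{proof}

\section{Theorem~B}
In a feebly compact space, a sequence of points need not have a cluster point.
What we have instead is that, for every infinite cellular family, there is a point each of whose neighborhoods meets infinitely many of its members.
Recall also that regular feebly compact spaces are Baire.
The following lemma takes the place of Lemma~\ref{chain}.

\begin{lemma}\label{feeble} Suppose:
\begin{itemize}
\item $X$ is a crowded feebly compact space, and $V\in\op(X)$;
\item $D$ is a dense $G_\delta$ subset of $V$;
\item every meager subset of $D$ is nowhere dense.
\end{itemize}
Then some $O\in\op(V)$ is $\aleph_1$-resolvable.
\end{lemma}
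\begin{proof} Write $D=\bigcap_{n<\omega}D_n$, with each $D_n$ open and dense in $V$.
Let $\tau$ be the least cardinal such that some union of $\tau$ many nowhere dense subsets of $D$ is somewhere dense.
It exists since singletons are nowhere dense, it is regular by minimality, and it is uncountable by the hypothesis.
Fix nowhere dense subsets $\langle Y_\xi\mid\xi<\tau\rangle$ of $D$ and $O\in\op(V)$ with $O\s\cl(\bigcup_{\xi<\tau}Y_\xi)$.
By recursion on $\xi<\tau$, define:
\begin{itemize}
\item $F_\xi:=\cl(\bigcup_{\eta<\xi}(Y_\eta\cup B_\eta))$;
\item $\mathcal A_\xi$, a maximal cellular family of sets $A$ satisfying $\cl(A)\s O\setminus F_\xi$;
\item $B_\xi:=(D\cap O)\setminus\bigcup\mathcal A_\xi$.
\end{itemize}
Inductively, $F_\xi$ is nowhere dense by the minimality of $\tau$, so that $\bigcup\mathcal A_\xi$ is dense in $O$, and $B_\xi$ is a nowhere dense subset of $D$.
For $p\in\bigcup_{\xi<\tau}B_\xi$, let $r(p):=\min\{\xi\mid p\in B_\xi\}$. It suffices to show that $r$ is full on every $V_0\in\op(O)$.

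Fix a stationary $S\s E^\tau_\omega$, a model $N$ for $S$, and a sequence $\langle\gamma_n\mid n<\omega\rangle$ of elements of $N$ that increases to $\gamma:=\sup(N\cap\tau)$.
Recursively pick $V_{n+1}\in N\cap\op(O)$ with $\cl(V_{n+1})\s(V_n\cap D_n)\setminus F_{\gamma_n}$.

By elementarity, each $V_n$ meets $Y_\eta$ for some $\eta<\gamma$, and so it meets $F_\gamma$.
It follows that $V_n$ meets infinitely many members of $\mathcal A_\gamma$,
for otherwise it would be covered by the closures of finitely many of them, and these are disjoint from $F_\gamma$.
Thus, we may pick pairwise distinct $A_n\in\mathcal A_\gamma$ with $A_n\cap V_n\neq\emptyset$.
Let $p$ be a point each of whose neighborhoods meets $A_n\cap V_n$ for infinitely many $n$.
Then $p\in\bigcap_{n<\omega}\cl(V_n)$, so that $p\in V_0\cap D$ and $p\notin F_\xi$ for all $\xi<\gamma$.
In particular, $p\notin B_\xi$ for all $\xi<\gamma$.
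Each member of $\mathcal A_\gamma$ meets at most one $A_n$, and hence does not contain $p$.
So $p\in B_\gamma$, and $r(p)=\gamma\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Suppose that $X$ is a counterexample, and fix a nowhere $\aleph_1$-resolvable $O\in\op(X)$.
Let $D$ be any dense $G_\delta$ subset of $O$.
By Lemma~\ref{feeble}, for every $V\in\op(O)$, some meager subset of $D\cap V$ is somewhere dense.
So there are a cellular family $\mathcal A\s\op(O)$ whose union is dense in $O$, and, for each $A\in\mathcal A$, a meager set $M_A\s D\cap A$ which is dense in $A$.
As $\mathcal A$ is cellular, $\bigcup_{A\in\mathcal A}M_A$ is meager.

We have shown that every dense $G_\delta$ subset of $O$ contains a meager set which is dense in $O$.
As $O$ is Baire, the complement of countably many meager sets always contains a dense $G_\delta$ subset of $O$.
We may therefore recursively choose $\aleph_1$ many pairwise disjoint meager dense subsets of $O$, contradicting the choice of $O$.
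\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} U.~Abraham and M.~Magidor, \emph{Cardinal arithmetic}, Handbook of Set Theory, Springer, 2010, 1149--1227.
\bibitem{CG} W.~W.~Comfort and S.~Garc\'ia-Ferreira, \emph{Resolvability: a selective survey and some new results}, Topology Appl. 74 (1996).
\bibitem{FM} M.~Foreman and M.~Magidor, \emph{Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$}, Acta Math. 186 (2001), 271--300.
\bibitem{Hewitt} E.~Hewitt, \emph{A problem of set-theoretic topology}, Duke Math. J. 10 (1943).
\bibitem{JSS07} I.~Juh\'asz, L.~Soukup and Z.~Szentmikl\'ossy, \emph{Resolvability of spaces having small spread or extent}, Topology Appl. 154 (2007).
\bibitem{JSS18} I.~Juh\'asz, L.~Soukup and Z.~Szentmikl\'ossy, \emph{Coloring Cantor sets and resolvability of pseudocompact spaces}, Comment. Math. Univ. Carolin. 59 (2018).
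\bibitem{LR} M.~Levine and A.~Rinot, \emph{Partitioning a reflecting stationary set}, Proc. Amer. Math. Soc. 148 (2020).
\bibitem{Lipin1} A.~E.~Lipin, \emph{Resolvability and complete accumulation points}, Acta Math. Hungar. (2023).
\bibitem{Lipin2} A.~E.~Lipin, \emph{On resolvability, connectedness and pseudocompactness}, Acta Math. Hungar. (2024).
\bibitem{vM} J.~van Mill, \emph{Every crowded pseudocompact ccc space is resolvable}, Topology Appl. 213 (2016).
\bibitem{OT} Y.~F.~Ortiz-Castillo and A.~H.~Tomita, \emph{Pseudocompactness and resolvability}, Fund. Math. 241 (2018).
\bibitem{Pytkeev} E.~G.~Pytkeev, \emph{Resolvability of countably compact regular spaces}, Proc. Steklov Inst. Math., suppl.~2 (2002).
\bibitem{RS} M.~Rubin and S.~Shelah, \emph{Combinatorial problems on trees: partitions, $\Delta$-systems and large free subtrees}, Ann. Pure Appl. Logic 33 (1987).
\bibitem{Shelah} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.
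\bibitem{Solovay} R.~M.~Solovay, \emph{Real-valued measurable cardinals}, Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part~I, Amer. Math. Soc., 1971.
\end{thebibliography}

\end{document}
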